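\documentclass[12pt]{article}

\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}

\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}

\newcommand{\E}{{\rm \bf E}}
\newcommand{\prob}{{\rm \bf P}}
\newcommand{\dR}{{\bf R}}
\newcommand{\one}{{\bf 1}}
\newcommand{\Ent}{{\rm Ent}}
\newcommand{\ep}{\varepsilon}

\begin{document}

\title{Exact Jointly Controlled Lotteries\\ and Their Capacity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine when random number generators, some of which are controlled by an adversary, can be combined into a lottery that always stops and has exactly the prescribed distribution, and how long such a lottery must last.
For every source, either all distributions can be implemented in this way or no nondegenerate one can. Two coins are of the first kind if and only if they have the same bias.
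In the first case the optimal worst-case expected length for a distribution $\nu$ is $H(\nu)/C$ up to a lower-order term, where $C$ is a capacity given by a one-stage formula.
For generalized Santha--Vazirani sources the lower-order term is a constant, and $C$ remains the optimal rate when a small relative error is allowed.
We also find the optimal rate under a small error in total variation, which can exceed $C$ by an arbitrarily large factor.
\end{abstract}

\noindent
\textbf{Keywords:} Jointly controlled lotteries, biased coins, Santha--Vazirani sources, randomness extraction, capacity.

\noindent
\textbf{JEL Classification Numbers:} C72, D82, D83.

\section{Introduction}

A system that takes its random numbers from several generators should keep working when some of them fall into the hands of an adversary.
For two fair coins there is a perfect solution: the sum of the two bits modulo 2 is a fair bit, whatever one of the coins does.
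This is the jointly controlled lottery of Aumann, Maschler, and Stearns (1968), the standard means by which players do without a public random device.
It has no error, it cannot be stalled, and it wastes no time.

Solan, Solan, and Solan (2018) asked what remains of this solution when the coins are biased, and constructed two mechanisms.
The first has bounded length, but its outcome has the desired distribution only up to an error $\ep$.
The second has no error, but a faulty coin may prevent it from stopping.
Their paper does not say whether one of these concessions is necessary, nor how many tosses a lottery requires.
We answer both questions.

Our model covers any number of devices.
At every stage an adversary who knows the past chooses a distribution, called a \emph{die}, from a set that depends on his \emph{type}, and a letter is drawn from that die.
For instance, the type may be the set of devices that he controls.
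A mechanism reads the letters, stops, and announces an outcome.
It implements a distribution $\nu$ \emph{exactly} if, whatever the adversary does, it stops almost surely and its outcome has distribution $\nu$.

The first result is a dichotomy (Theorem~\ref{theorem:exist}).
If a certain one-stage condition holds, every distribution can be implemented exactly.
If it fails, no nondegenerate distribution can.

The main result is a coding theorem (Theorem~\ref{theorem:capacity}).
Consider the noisy functions of a single letter whose distribution is the same under all dice.
Let $c(d)$ be the largest mutual information between such a function and a letter drawn from $d$, and let the \emph{capacity} $C$ be the minimum of $c(d)$ over the dice available to the adversary.
When exact implementation is possible, the least worst-case expected length of a lottery with distribution $\nu$ is
\[ \frac{H(\nu)}{C} + O\Bigl(\sqrt{H(\nu)+1}\Bigr), \]
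where $H$ is the entropy.
When there is one type, the second term is $O(1)$.
The implied constants depend only on the source.
Moreover, a single mechanism is asymptotically optimal against all stationary attacks at once.
For mechanisms that the adversary is allowed to stall, the optimal expected length in the absence of an attack is $H(\nu)/c(p)+O(1)$, where $p$ is the honest distribution (Theorem~\ref{theorem:weak}).

We next allow errors, for sources with $C>0$.
Under a small error in total variation the optimal rate jumps to the least entropy of a die (Theorem~\ref{theorem:tv}).
Under a relative error in the probability of each outcome, even one that grows subexponentially with the length, the optimal rate of a source with one type is still $C$ (Theorem~\ref{theorem:relative}).

For coins these results are explicit.
Two coins, either of which may be faulty, implement nondegenerate lotteries exactly if and only if they have the same bias.
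Thus for all other pairs one of the two concessions above is unavoidable.
If both coins show heads with probability $0.1$, a long string of fair bits costs about $62$ stages per bit when it must be exact, and about $2.1$ when a small error in total variation is tolerated.
Three or more coins, of which all but one may be faulty, work only if all are fair.
Coins with arbitrary biases work if at most $22\%$ of them are faulty.

Some matters are not settled here.
\begin{itemize}
\item
We do not know the true order of the second term in the length when there are several types, nor the optimal rate under relative error in that case.
\item
Solan, Solan, and Solan (2018) also used their lotteries to construct equilibria in quitting games, and raised questions on equilibria in other stochastic games.
We prove nothing new on the existence of such equilibria.
\end{itemize}

Without an adversary, our problem is the classical one of simulating one distribution by another.
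The length $H(\nu)/H(p)+O(1)$ is due to Knuth and Yao (1976) for a fair coin and to Han and Hoshi (1997) in general.
Theorem~\ref{theorem:capacity} is the adversarial counterpart of their results.
For fair coins and a single stage, exact mechanisms are the resilient functions of Chor et al.\ (1985).

The closest work concerns sources with one type, which extend those of Santha and Vazirani (1986).
Beigi, Etesami, and Gohari (2017) introduced these sources and used a martingale to extract an almost fair bit from them.
Beigi, Bogdanov, Etesami, and Guo (2018) showed that, with finitely many dice, extraction from $n$ letters is impossible, or has error $n^{-\Theta(1)}$, or has error $2^{-\Omega(n)}$.
In the last case, which in our notation is $C>0$, they extract $\Omega(n)$ bits.
These papers treat mechanisms with positive error, and give the number of bits up to a constant factor.
We treat zero error and determine the rates.

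Several of our tools have precedents.
Martingales with values in the simplex of outcomes appear in Solan, Solan, and Solan (2018) and in Beigi et al.\ (2018).
For devices of which one may be faulty, the number $c(p)$, its description as a linear program, and its estimate through the rank are found in the study of perfect sample privacy by Rassouli, Rosas, and G\"und\"uz (2020).
The mechanism of Section~\ref{section:capacity} is inspired by coding with feedback: it matches the current distribution to an optimal channel, as in Horstein (1963) and Shayevitz and Feder (2011), and it tests a likely outcome separately, as in Burnashev (1976).
In Theorem~\ref{theorem:tv} we take the seed of an extractor from a later part of the source, an idea of Nisan and Zuckerman (1996).

Section~\ref{section:exist} presents the model and the dichotomy, Section~\ref{section:capacity} the coding theorem, and Section~\ref{section:error} the results on errors.
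Section~\ref{section:coins} applies them to biased coins.

\section{Exact Jointly Controlled Lotteries}
\label{section:exist}

For a finite set $X$, let $\Delta(X)$ be the set of distributions on $X$, and let $\delta_x$ be the Dirac measure at $x$.
We write $\langle \mu,g\rangle := \sum_x \mu(x)g(x)$, and $\one$ for the constant function 1.
Entropy is measured with natural logarithms, and $0\ln 0=0$.

\begin{definition}
A \emph{source} is a vector $(A,p,D_1,\dots,D_K)$ where
\begin{itemize}
\item $A$ is a finite alphabet with at least two letters.
\item $p\in\Delta(A)$ has full support.
\item Each $D_k$ is a compact convex subset of $\Delta(A)$ that contains $p$.
\end{itemize}
\end{definition}

A \emph{history} $h$ is a finite sequence of letters, and $|h|$ is its length.
An \emph{attack of type $k$} is a function $\sigma$ from histories to $D_k$: after $h$, the next letter is drawn from the die $\sigma(h)$.
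It induces a probability $\prob_\sigma$ on infinite sequences, with expectation $\E_\sigma$.
An \emph{attack} is an attack of some type.
We identify a die $d\in D_k$ with the \emph{stationary} attack that always uses it.
In particular, $\prob_p$ describes the source when nobody tampers with it.
Let $D$ be the convex hull of $D_1\cup\dots\cup D_K$, and set $m:=1/\min_a p(a)\geq 2$.

The model includes the following cases.
\begin{itemize}
\item
\emph{Devices.}
Device $i$ draws from a distribution $p_i$ with full support on a finite set $A_i$, where $|A_i|\geq 2$.
Here $A=\prod_i A_i$ and $p=\otimes_i p_i$.
A type is a set $F$ of devices that may be faulty together, and $D_F=\{x\otimes p_{-F}\colon x\in\Delta(\prod_{i\in F}A_i)\}$.
\item
\emph{Generalized Santha--Vazirani sources.}
Here $K=1$, and $D_1$ is the convex hull of finitely many dice.
We delete the letters that no die produces and let $p$ be the average die.
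An adversary who may switch from one set of devices to another at every stage is of this kind.
\item
\emph{Games with public signals.}
A mixed action profile generates a public signal with distribution $p$, and $D_k$ consists of the distributions that player $k$ can induce by deviating.
\end{itemize}

\begin{definition}
A \emph{mechanism} $M=(\tau,J,f)$ consists of a stopping time $\tau$ with values in $\{0,1,\dots,\infty\}$, a finite set $J$, and an outcome $f\in J$ that is defined when $\tau<\infty$ and is determined by the first $\tau$ letters.
We write $\{f=j\}$ for $\{\tau<\infty,\ f=j\}$.
For $\nu\in\Delta(J)$ and $\ep\geq 0$, we say that
\begin{itemize}
\item
$M$ \emph{$\ep$-implements} $\nu$ if under every attack $\tau$ is finite almost surely and the distribution of $f$ is within $\ep$ of $\nu$ in total variation.
When $\ep=0$, it implements $\nu$ \emph{exactly}.
\item
$M$ implements $\nu$ \emph{weakly}%
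\footnote{Solan, Solan, and Solan (2018) also ask that a device that stalls the mechanism be identified.
We omit this requirement; see Alon et al.\ (2022) for a general treatment of identification.}
if $\prob_\sigma(f=j)\leq\nu(j)=\prob_p(f=j)$ for every attack $\sigma$ and every $j\in J$.
\end{itemize}
\end{definition}

The central object is the set of bets that are fair under every die,
\[ G:=\{g\in\dR_+^A\colon \langle d,g\rangle=1 \hbox{ for every } d\in D\}. \]
It contains $\one$, and every $g\in G$ satisfies $g\leq m$.
Being a bounded intersection of an affine subspace with $\dR_+^A$, it is a polytope.

A \emph{neutral process} assigns to each history $h$ a distribution $Y_h\in\Delta(J)$ in such a way that
\begin{equation}
\label{equ:neutral}
\sum_{a\in A} d(a)Y_{ha}=Y_h \qquad \hbox{for every } h \hbox{ and every } d\in D.
\end{equation}
Equivalently, zero coordinates remain zero, and whenever $Y_h(j)>0$ the \emph{multiplier} $g_j(a):=Y_{ha}(j)/Y_h(j)$ belongs to $G$.
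We denote by $Y_t$ the value of the process after $t$ stages.
It is a martingale under every attack.

\begin{lemma}
\label{lemma:neutral}
\emph{(a)} Let $M$ be a mechanism, and set $Y_h(j):=\prob_p(f=j\mid h)$.
If $M$ implements $\nu$ weakly, then $Y$ is a neutral process and $Y_0=\nu$.
If $M$ $\ep$-implements $\nu$, then Eq.~\eqref{equ:neutral} holds in each coordinate up to $2\ep m^{|h|}$.

\emph{(b)} Let $Y$ be a neutral process with $Y_0=\nu$.
Consider the mechanism that stops when $Y_t$ is a Dirac measure and announces its atom.
Under every attack $\prob_\sigma(f=j)\leq\nu(j)$, with equality if $\prob_\sigma(\tau<\infty)=1$.
\end{lemma}

\begin{proof}
In (a), every history has positive probability under $\prob_p$ and $\tau$ is $\prob_p$-a.s.\ finite, so $Y_h\in\Delta(J)$.
Fix $h$ and $d\in D_k$, and let $\sigma$ use $d$ at $h$ and $p$ elsewhere.
Then
\[ \prob_\sigma(f=j)-\prob_p(f=j)=\prob_p(h)\Bigl(\sum_a d(a)Y_{ha}(j)-Y_h(j)\Bigr). \]
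The right-hand sides sum to zero over $j$.
Under weak implementation the left-hand sides are nonpositive, so they all vanish.
Under $\ep$-implementation they are at most $2\ep$ in absolute value, while $\prob_p(h)\geq m^{-|h|}$.
Both conclusions extend to $d\in D$ by convexity.
Part (b) follows from the optional stopping theorem.
\end{proof}

A neutral process reaches a Dirac measure only if some of its multipliers have zeros.
This suggests the following condition.
\begin{itemize}
\item[(Z)]
For every type $k$ there is $g_k\in G$ such that every $d\in D_k$ gives positive probability to the set $\{a\colon g_k(a)=0\}$.
\end{itemize}

We first treat two outcomes.
Given $g_1,\dots,g_K\in G$ and $\beta>0$, call an attack \emph{covered} if for some $k$ every die that it uses gives probability at least $\beta$ to $\{g_k=0\}$.
Under (Z), by compactness, the $g_k$'s and $\beta$ can be chosen so that all attacks are covered.

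\begin{lemma}
\label{lemma:binary}
Fix $g_1,\dots,g_K\in G$ and $\beta>0$.
There is $T_0$ such that for every $y\in[0,1]$ there is a neutral process $(z_t,1-z_t)$ with $z_0=y$ that has the following property.
Under every covered attack, and after every history, the expected remaining time until $z_t\in\{0,1\}$ is at most $T_0$.
\end{lemma}

\begin{proof}
Use $g_1,\dots,g_K$ in cyclic order.
If the current function is $g$ and the letter $a$ is drawn, move from $z$ to
\[ z':=\left\{
\begin{array}{ll}
z\,g(a) & \hbox{if } z\leq 1/m,\\
z+m^{-2}(g(a)-1) & \hbox{if } 1/m<z<1-1/m,\\
1-(1-z)g(a) & \hbox{otherwise.}
\end{array}\right. \]
Since $0\leq g\leq m$, we have $z'\in[0,1]$.
The process is neutral, and $0$ and $1$ are absorbing.

Let $Q(z):=m^4z(1-z)+1$ for $0<z<1$, and $Q(0)=Q(1):=0$.
The expected change in $z(1-z)$ is minus the variance of $z'$, so $Q(z_t)$ is a supermartingale under every attack.
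Suppose that $0<z<1$ and that the current die gives probability at least $\beta$ to $\{g=0\}$.
In the first and third cases, $z'\in\{0,1\}$ with probability at least $\beta$.
In the second case, the variance of $z'$ is at least $m^{-4}\beta$.
Either way $Q$ decreases in expectation by at least $\beta$.
Under a covered attack this happens at least once in every $K$ consecutive stages before absorption.
As $0\leq Q\leq 1+m^4$, we may take $T_0:=K\bigl(1+(1+m^4)/\beta\bigr)$.
\end{proof}

\begin{theorem}
\label{theorem:exist}
\emph{(a)} If \emph{(Z)} holds, every distribution $\nu$ on a finite set can be implemented exactly, by a mechanism for which $\sup_\sigma\prob_\sigma(\tau>t)$ decays exponentially in $t$.

\emph{(b)} If \emph{(Z)} fails, only Dirac measures can be implemented exactly.
Moreover, there is $\gamma>0$, depending only on the source, such that for every $\ep>0$, every mechanism that $\ep$-implements $\nu$, and every $j$ with $\nu(j)>0$, some attack $\sigma$ satisfies
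\[ \prob_\sigma\Bigl(\tau>\gamma\ln\frac{\gamma\nu(j)}{\ep}\Bigr)\geq 1-\nu(j)-\ep. \]
\end{theorem}

\begin{proof}
Suppose that the current distribution $Y$ satisfies $0<Y(j)<1$, and let $Y^{-j}$ be $Y$ conditioned on $J\setminus\{j\}$.
To \emph{test} $j$ is to run the process of Lemma~\ref{lemma:binary} from $z_0=Y(j)$ until it is absorbed, the current distribution being
\[ z_t\delta_j+(1-z_t)Y^{-j}. \]
This is a neutral process, which ends at $\delta_j$ or at $Y^{-j}$.
For (a), test the elements of the support of $\nu$ one after another.
After any history the expected remaining time is at most $|J|T_0$.
By Markov's inequality, the mechanism stops within each block of $\lceil 2|J|T_0\rceil$ stages with conditional probability at least $1/2$.
It is exact by Lemma~\ref{lemma:neutral}(b).

For (b), let $k$ be a type for which (Z) fails.
For $g\in\dR_+^A$ define
\[ \rho(g):=\max_{d\in D_k}\ \min\{g(a)\colon d(a)>0\}. \]
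This function is continuous, since there are finitely many supports, and it is positive on $G$.
The compact sets
\[ G_\eta:=\{g\in\dR_+^A\colon |\langle d,g\rangle-1|\leq\eta \hbox{ for every } d\in D\} \]
decrease to $G$ as $\eta\downarrow 0$.
Hence there are $\eta,\rho_0\in(0,1]$ such that $\rho\geq\rho_0$ on $G_\eta$.

Let $M$ $\ep$-implement $\nu$, where $\ep\geq 0$, and let $\nu(j)>0$.
Let $Y$ be as in Lemma~\ref{lemma:neutral}(a).
Consider the attack that, whenever $Y_h(j)>0$, uses a die that attains the maximum in $\rho(g_j)$, where $g_j(a)=Y_{ha}(j)/Y_h(j)$.
Set
\[ T:=\frac{\ln(\eta\nu(j)/4\ep)}{\ln(m/\rho_0)}, \]
with $T=\infty$ if $\ep=0$.
We claim that almost surely $Y_t(j)\geq\rho_0^t\nu(j)/2$ for every integer $t\in[0,T]$.
If $T\geq 0$ then $\ep\leq\nu(j)/4$, so the claim holds for $t=0$.
If it holds for $t\leq T$, then by Lemma~\ref{lemma:neutral}(a),
\[ |\langle d,g_j\rangle-1|\leq 4\ep(m/\rho_0)^t/\nu(j)\leq\eta \qquad \hbox{for every } d\in D. \]
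Thus $g_j\in G_\eta$, and $Y_{t+1}(j)\geq\rho_0Y_t(j)$.

When the mechanism stops we have $Y_\tau=\delta_f$.
Therefore, if it stops by stage $T$, its outcome is $j$.
For $\ep=0$ this gives $\nu(j)=1$.
For $\ep>0$ it gives $\prob_\sigma(\tau\leq T)\leq\nu(j)+\ep$, and we take $\gamma:=\min\{\eta/4,\,1/\ln(m/\rho_0)\}$.
\end{proof}

\section{The Capacity of a Source}
\label{section:capacity}

For $g\in\dR_+^A$ and $d\in D$ set $\Ent_d(g):=\langle d,g\ln g\rangle$.
This quantity is linear in $d$ and convex in $g$.
For $g\in G$ it lies in $[0,\ln m]$, and it is zero if and only if $g=1$ on the support of $d$.
Let $U$ be the set of vertices of $G$, and let
\[ W:=\Bigl\{w\in\Delta(U)\colon \sum_{g\in U}w_g\,g=\one\Bigr\}. \]
This is a nonempty polytope.

\begin{definition}
For $d\in D$ and $w\in W$ set $I(d,w):=\sum_{g\in U}w_g\Ent_d(g)$.
The \emph{rate} at $d$ and the \emph{capacity} of the source are
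\[ c(d):=\max_{w\in W}I(d,w), \qquad C:=\min_{k}\ \min_{d\in D_k}c(d). \]
\end{definition}

The function $c$ is continuous, being the maximum of finitely many linear functions.
If $\lambda_u\geq 0$ and $g_u\in G$ satisfy $\sum_u\lambda_ug_u=\one$, then, writing each $g_u$ as an average of vertices and using convexity, we get
\begin{equation}
\label{equ:channel}
\sum_u\lambda_u\Ent_d(g_u)\leq c(d).
\end{equation}
Such a family is the same thing as a channel that turns the letter $a$ into $u$ with probability $\lambda_ug_u(a)$, and whose output has the same distribution $\lambda$ under all dice.
The left-hand side of Eq.~\eqref{equ:channel} is the mutual information between its input and its output.
So $c(d)$ is the quantity described in the introduction.

We record three more facts.
First, for $g\in G$ we have $(m\one-g)/(m-1)\in G$, so Eq.~\eqref{equ:channel} gives $c(d)\geq\Ent_d(g)/m$.
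Hence $c(d)>0$ if and only if some $g\in G$ differs from 1 on the support of $d$.
In particular, (Z) implies $C>0$.
Second, the pointwise product $gd$ is a distribution, and $\Ent_d(g)=-H(gd)-\langle gd,\ln d\rangle$.
Therefore
\begin{equation}
\label{equ:entropy}
c(d)=H(d)-\min_{w\in W}\sum_{g\in U}w_gH(gd).
\end{equation}
Third, by the minimax theorem, for every type $k$ there is $w^k\in W$ such that $I(d,w^k)\geq C$ for all $d\in D_k$.

We can now state the main result.
The letter $\kappa$ denotes a constant that depends only on the source.

\begin{theorem}
\label{theorem:capacity}
Assume \emph{(Z)}, and let $\nu$ be a distribution on a finite set.
\begin{itemize}
\item[\emph{(L.1)}]
Every mechanism that implements $\nu$ exactly satisfies $\E_d[\tau]\geq H(\nu)/c(d)$ for every stationary attack $d$.
Hence $\sup_\sigma\E_\sigma[\tau]\geq H(\nu)/C$.
\item[\emph{(L.2)}]
There is a mechanism that implements $\nu$ exactly and satisfies
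\[ \E_\sigma[\tau]\leq\frac{H(\nu)}{C}+\kappa\sqrt{H(\nu)+1}, \qquad
\E_d[\tau]\leq\frac{H(\nu)}{c(d)}+\kappa\sqrt{H(\nu)+1} \]
for every attack $\sigma$ and every stationary attack $d$.
\item[\emph{(L.3)}]
Suppose that $K=1$, or more generally that some $w\in W$ satisfies $I(d,w)\geq C$ for all $d\in D$.
Then there is a mechanism that implements $\nu$ exactly and satisfies $\E_\sigma[\tau]\leq H(\nu)/C+\kappa$ for every attack $\sigma$.
\end{itemize}
\end{theorem}

When $D=\{p\}$, the vertices of $G$ are the functions $\delta_a/p(a)$, and $C=H(p)$.
We then recover the classical length $H(\nu)/H(p)+O(1)$.

The idea of the mechanism is to divide the outcomes into groups whose probabilities are the weights $w_g$, and to multiply the probabilities in each group by $g(a)$.
The entropy then falls at the rate $I(d,w)$.
Outcomes are indivisible, so the division is imperfect.
To pay for the rounding we add a bounded term to the entropy, and work with
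\[ \Phi(Y):=H(Y)+2\Bigl(1-\sum_jY(j)^{3/2}\Bigr). \]
This function is concave, and $0\leq\Phi(Y)\leq H(Y)+2$.
Set $L:=|U|\ln m$, and for $w\in W$ let $w_*$ be the least positive coordinate of $w$.

\begin{lemma}
\label{lemma:pack}
Let $w\in W$ and $\theta>0$, and let $Y\in\Delta(J)$ satisfy $\max_jY(j)<\theta$.
There are $g_j\in G$, for $j\in J$, such that $Y_a(j):=Y(j)g_j(a)$ is a distribution for every letter $a$, and for every $d\in D$,
\begin{equation}
\label{equ:drift}
\Phi(Y)-\sum_ad(a)\Phi(Y_a)\geq I(d,w)-\theta L.
\end{equation}
If $\theta\leq w_*^2/4$, the term $\theta L$ can be omitted.
\end{lemma}

\begin{proof}
Regard each $g\in U$ as a bin of size $w_g$.
Go through the elements of $J$ in decreasing order of probability, and put each in some bin that still has room for it.
Stop at the first element that fits nowhere, and let $y<\theta$ be its probability.
If all elements fit, set $y:=0$.
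Let $J_g$ be the content of bin $g$.
Every element that was placed has probability at least $y$, and
\[ w_g-y\leq Y(J_g)\leq w_g \qquad \hbox{for every } g\in U. \]
Set $g_j:=g$ for $j\in J_g$.
The remaining elements have total probability $s:=\sum_g(w_g-Y(J_g))$.
If $s>0$, give all of them the multiplier $s^{-1}\sum_g(w_g-Y(J_g))\,g$, which belongs to $G$.
Then $\sum_jY(j)g_j=\sum_gw_gg=\one$, so each $Y_a$ is a distribution.

Since $\langle d,g_j\rangle=1$, we have
\begin{equation}
\label{equ:information}
H(Y)-\sum_ad(a)H(Y_a)=\sum_jY(j)\Ent_d(g_j).
\end{equation}
The inequality $x^{3/2}\geq x+\frac12x\ln x$ gives $\langle d,g_j^{3/2}\rangle-1\geq\frac12\Ent_d(g_j)$.
Consequently, the left-hand side of Eq.~\eqref{equ:drift} is at least
\[ \sum_jY(j)\bigl(1+\sqrt{Y(j)}\bigr)\Ent_d(g_j)\ \geq\ \sum_{g\in U}(1+\sqrt y)\,Y(J_g)\,\Ent_d(g). \]
As $Y(J_g)\geq w_g-\theta$ and $0\leq\Ent_d(g)\leq\ln m$, Eq.~\eqref{equ:drift} follows.
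If $\theta\leq w_*^2/4$ and $w_g>0$, then $y\leq\sqrt y\leq w_g/2$, and so
\[ (1+\sqrt y)Y(J_g)-w_g\geq(1+\sqrt y)(w_g-y)-w_g=\sqrt y\,(w_g-\sqrt y-y)\geq 0. \]
This proves the last claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem:capacity}]

\smallskip\noindent\textit{Step 1: The lower bound.}
Let $M$ implement $\nu$ weakly, and let $Y$ be the neutral process of Lemma~\ref{lemma:neutral}(a).
At every history its multipliers satisfy $\sum_jY_h(j)g_j=\one$.
By Eqs.~\eqref{equ:information} and~\eqref{equ:channel}, under the stationary attack $d$ the entropy of $Y_t$ decreases in expectation by at most $c(d)$ per stage.
Thus for every $n$,
\[ H(\nu)-\E_d[H(Y_{\tau\wedge n})]\leq c(d)\,\E_d[\tau\wedge n]. \]
If $\tau$ is $\prob_d$-a.s.\ finite, the second term on the left tends to zero, because $Y_\tau=\delta_f$.
This proves (L.1).

\smallskip\noindent\textit{Step 2: The mechanism.}
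Fix $\theta\in(0,1)$.
Start from $Y=\nu$, and repeat the following until $Y$ is a Dirac measure.
\begin{itemize}
\item[(M.1)]
If $Y(j)\geq\theta$ for some $j$, test one such $j$, as in the proof of Theorem~\ref{theorem:exist}.
\item[(M.2)]
Otherwise choose $w\in W$, read one letter $a$, and replace $Y$ by the distribution $Y_a$ of Lemma~\ref{lemma:pack}.
We call this a \emph{packing stage}.
\end{itemize}
The process is neutral.
By Lemma~\ref{lemma:neutral}(b), it only remains to bound its expected length.

Consider a covered attack.
Each test has conditional expected length at most $T_0$.
It ends at $\delta_j$, and so ends the mechanism, with conditional probability $Y(j)\geq\theta$.
The expected number of tests is therefore at most $1/\theta$.
Denoting by $N$ the number of packing stages, we obtain
\begin{equation}
\label{equ:total}
\E_\sigma[\tau]\leq\E_\sigma[N]+T_0/\theta.
\end{equation}
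Note also that $\Phi(Y_t)$ does not increase in expectation during a test, because $\Phi$ is concave.

\smallskip\noindent\textit{Step 3: A fixed $w$.}
Use the same $w$ at all packing stages, and take $\theta:=w_*^2/4$.
Suppose that $I(d,w)\geq b>0$ for every die $d$ that the attack uses.
By Lemma~\ref{lemma:pack}, $\Phi$ decreases in expectation by at least $b$ at each packing stage.
Hence
\begin{equation}
\label{equ:fixed}
\E_\sigma[N]\leq(H(\nu)+2)/b.
\end{equation}
With $b=C$, Eqs.~\eqref{equ:total} and~\eqref{equ:fixed} prove (L.3).

\smallskip\noindent\textit{Step 4: Learning $w$.}
In general the right $w$ depends on the attack, which the mechanism does not know.
However, $I(d,w)=\sum_ad(a)\langle w,\varphi(a)\rangle$, where $\varphi(a)\in\dR^U$ has coordinates $g(a)\ln g(a)$, and the vector $\varphi(a)$ is observed.

Let $a_1,a_2,\dots$ be the letters read at the packing stages, and let $d_1,d_2,\dots$ be the dice used at these stages.
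Choose $w_{(1)}\in W$ arbitrarily, and let $w_{(s+1)}$ be the Euclidean projection on $W$ of $w_{(s)}+\varphi(a_s)/\sqrt s$.
The mechanism uses $w_{(s)}$ at the $s$'th packing stage.
By Zinkevich (2003, Theorem 1), there is $R$, depending only on the diameter of $W$ and on $\max_a\|\varphi(a)\|$, such that for every sequence of letters, every $n$, and every $w\in W$,
\[ \sum_{s\leq n}\langle w_{(s)},\varphi(a_s)\rangle\geq\sum_{s\leq n}\langle w,\varphi(a_s)\rangle-R\sqrt n. \]

Suppose that some $w\in W$ satisfies $I(d,w)\geq b\geq C$ for every die that the attack uses.
For an attack of type $k$ we may take $w=w^k$ and $b=C$.
For a stationary attack $d$ we may take $b=c(d)$.
Let $N_t$ be the number of packing stages among the first $t$ stages, and set $x:=\E_\sigma[N_t]$.
Whether a stage is a packing stage, and which weights are used in it, are determined before its letter is drawn.
Taking expectations, and using Jensen's inequality, we therefore get
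\[ \E_\sigma\Bigl[\sum_{s\leq N_t}I(d_s,w_{(s)})\Bigr]\geq bx-R\sqrt x. \]
By Eq.~\eqref{equ:drift}, the left-hand side is at most $H(\nu)+2+\theta Lx$.
Choose $\theta:=C/\bigl(2L\sqrt{H(\nu)+1}\bigr)$, which is less than 1 because $C\leq\ln m$.
Then
\[ bx\leq H(\nu)+2+\frac{Cx}{2\sqrt{H(\nu)+1}}+R\sqrt x. \]
Since $b\geq C$, this implies $x=O(H(\nu)+1)$.
Substituting this bound in the right-hand side gives $x\leq H(\nu)/b+O(\sqrt{H(\nu)+1})$, with constants that depend only on the source.
Letting $t\to\infty$ and using Eq.~\eqref{equ:total}, we obtain (L.2).
\end{proof}

Weak implementation does not require (Z), and the same argument gives its optimal length.

\begin{theorem}
\label{theorem:weak}
If $G=\{\one\}$, only Dirac measures can be implemented weakly.
Otherwise $c(p)>0$, every $\nu$ can be implemented weakly, and the infimum of $\E_p[\tau]$ over the mechanisms that do so lies between $H(\nu)/c(p)$ and $H(\nu)/c(p)+\kappa$.
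\end{theorem}

\begin{proof}
If $G=\{\one\}$, every neutral process is constant, and Lemma~\ref{lemma:neutral}(a) applies.
Otherwise take $g\in G$ with $g\neq\one$.
Then $c(p)>0$ and $\min g<1$, and the function $(g-\min g)/(1-\min g)$ belongs to $G$ and has a zero.
Use this function for all of $g_1,\dots,g_K$, so that the stationary attack $p$ is covered for $\beta=1/m$.
The upper bound follows from Steps 2 and 3, with $w$ such that $I(p,w)=c(p)$, and from Lemma~\ref{lemma:neutral}(b).
The lower bound is Step 1.
\end{proof}

\section{Lotteries with Errors}
\label{section:error}

Suppose that $C>0$, whether or not (Z) holds.
For each support of a die, the functions $g\in G$ that equal 1 on that support lie in an affine subspace that does not contain $G$.
Finitely many such subspaces cannot cover the convex set $G$.
By compactness, there are thus $g^\circ\in G$ and $v>0$ such that $\langle d,(g^\circ-1)^2\rangle\geq v$ for all $d\in D$.
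The rule
\begin{equation}
\label{equ:soft}
z':=z+m^{-1}z(1-z)(g^\circ(a)-1)
\end{equation}
maps $[0,1]$ to itself and is neutral.
Under every die, the variance of $z'$ is at least $vm^{-2}z^2(1-z)^2$.

Denote the least entropy of a die by
\[ \underline H:=\min_k\ \min_{d\in D_k}H(d). \]
By Eq.~\eqref{equ:entropy}, $C\leq\underline H$.

\begin{theorem}
\label{theorem:tv}
Assume $C>0$, and fix $\ep\in(0,1)$.
Let $n_\ell$ be the least $n$ such that some mechanism with $\tau\leq n$ $\ep$-implements the uniform distribution on $\{0,1\}^\ell$.
Then $n_\ell/\ell\to(\ln 2)/\underline H$ as $\ell\to\infty$.
\end{theorem}

\begin{proof}
Fix a small $\alpha>0$.
Under a stationary attack $d$ with $H(d)=\underline H$, the first $n$ letters lie with probability $1-o(1)$ in a set of at most $e^{n(\underline H+\alpha)}$ sequences.
For $n=\lfloor\ell\ln 2/(\underline H+2\alpha)\rfloor$, the outcome then lies with probability $1-o(1)$ in a vanishing fraction of $\{0,1\}^\ell$.
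This gives the lower bound.

For the upper bound, let $X$ consist of the first $n:=\lceil\ell\ln 2/(\underline H-2\alpha)\rceil$ letters.
Under any attack, minus the logarithm of the probability of the realized $X$ is a sum of $n$ terms, each with conditional mean at least $\underline H$ and conditional second moment at most $|A|$.
By Chebyshev's inequality, with probability $1-o(1)$, uniformly over attacks, the realized $X$ has probability at most $e^{-n(\underline H-\alpha)}$.
So the distribution of $X$ is within $o(1)$ of a distribution whose atoms are at most $2^{-k}$, where $k:=n(\underline H-\alpha)/\ln 2-1$.
Note that $k-\ell\to\infty$.

We use the existence of seeded extractors (Vadhan, 2012, Theorem 6.14).
For fixed $\ep$ and $k-\ell$ sufficiently large, there are $s=O(\ln n)$ and a function ${\rm Ext}\colon A^n\times\{0,1\}^s\to\{0,1\}^\ell$ with the following property.
If the atoms of $X$ are at most $2^{-k}$, and $S$ is uniform and independent of $X$, then ${\rm Ext}(X,S)$ is within $\ep/3$ of uniform.

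The seed $S$ is generated after $X$.
Run Eq.~\eqref{equ:soft} from $z_0=1/2$.
The numbers $u_t:=\E_\sigma[z_t(1-z_t)]$ satisfy $u_{t+1}\leq u_t-vm^{-2}u_t^2$, so $u_t\leq m^2/(vt)$.
Rounding $z_t$ to the nearer of 0 and 1 gives a bit whose mean is within $2u_t$ of $1/2$.
This holds conditionally on every past.
Hence in $O(s^2/\ep)=o(n)$ stages we obtain $s$ bits whose conditional distribution given $X$ is within $\ep/3$ of uniform.
For large $\ell$, the outcome ${\rm Ext}(X,S)$ is within $\ep$ of uniform.
\end{proof}

The gap between $C$ and $\underline H$ does not come from insisting on exact equality.
It is present as soon as the adversary must be prevented from making any single outcome much too likely.

\begin{theorem}
\label{theorem:relative}
Assume $K=1$.

\emph{(a)} If $C>0$, then for every $\ep>0$ there is $\kappa_\ep$ such that for every $\nu$ some mechanism satisfies $\prob_\sigma(f=j)\leq(1+\ep)\nu(j)$ and $\E_\sigma[\tau]\leq H(\nu)/C+\kappa_\ep$ for every attack $\sigma$ and every $j$.

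\emph{(b)} For every $\alpha>0$ there is $\eta>0$ with the following property.
If a mechanism satisfies $\E_\sigma[\tau]\leq n$ and $\prob_\sigma(f=j)\leq e^{\eta n}/|J|$ for every attack $\sigma$ and every $j\in J$, then $\ln|J|\leq(C+\alpha)n$.
\end{theorem}

\begin{proof}
For (a), modify the mechanism of Step 3, with $w=w^1$, in two ways.
Stop as soon as $Y(j)\geq 1/(1+\ep)$ for some $j$, and announce such a $j$.
In (M.1), instead of a test, apply Eq.~\eqref{equ:soft} once to $z=Y(j)$ and move to $z'\delta_j+(1-z')Y^{-j}$.
The process is neutral, so optional stopping gives the bound on the probabilities.
Eq.~\eqref{equ:fixed} still holds with $b=C$.
The process $\sum_jY_t(j)^2$ is a submartingale with values in $[0,1]$.
At each stage that is not a packing stage, it increases in expectation by at least $vm^{-2}\theta^2\ep^2/(1+\ep)^2$.
So the expected number of these stages is bounded independently of $\nu$.

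For (b), choose $d$ in the relative interior of $D$ with $c(d)\leq C+\alpha/3$.
It has full support, since $p\in D$.
By linear programming duality there is $\lambda\in\dR^A$ such that $\langle\lambda,\one\rangle=c(d)$ and $\Ent_d(g)\leq\langle\lambda,g\rangle$ for all $g\in U$.
By convexity the inequality holds on all of $G$.

Consider the compact set of pairs $g,\bar g\in\dR_+^A$ such that $\langle d,g\rangle=1$ and $\langle d',\bar g\rangle\leq 1$ for all $d'\in D$.
On this set, $\Gamma(g,\bar g):=\langle d,g\ln(g/\bar g)\rangle$ is the relative entropy of a probability with respect to a subprobability.
It is nonnegative and lower semicontinuous, and it vanishes only if $g=\bar g$.
In that case the linear function $d'\mapsto\langle d',g\rangle$ attains its maximum over $D$ at a point of the relative interior.
It is then constant, and $g\in G$.
By compactness, there is therefore $\Lambda\geq 0$ such that for all these pairs,
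\begin{equation}
\label{equ:robust}
\Ent_d(g)\leq\langle\lambda,g\rangle+\alpha/3+\Lambda\Gamma(g,\bar g).
\end{equation}

Set $\eta:=\alpha/(3+3\Lambda)$, and take a mechanism as in (b).
Let $Y_h(j):=\prob_d(f=j\mid h)$.
Let $\bar Y_h(j)\geq Y_h(j)$ be the supremum over attacks of the probability that $f=j$ when the source continues from $h$.
Then $\sum_ad'(a)\bar Y_{ha}(j)\leq\bar Y_h(j)$ for every $d'\in D$.
Whenever $Y_h(j)>0$, the functions $g_j(a):=Y_{ha}(j)/Y_h(j)$ and $\bar g_j(a):=\bar Y_{ha}(j)/\bar Y_h(j)$ thus form a pair as above.
The quantity
\[ \Psi_h:=\sum_jY_h(j)\ln\frac{\bar Y_h(j)}{Y_h(j)} \]
is nonnegative and satisfies $\Psi_h-\sum_ad(a)\Psi_{ha}=\sum_jY_h(j)\Gamma(g_j,\bar g_j)$.
Average Eq.~\eqref{equ:robust} with the weights $Y_h(j)$, and use Eq.~\eqref{equ:information} and $\sum_jY_h(j)g_j=\one$.
We find that under $d$ the expected decrease of $H(Y_t)$ in one stage is at most $C+2\alpha/3$ plus $\Lambda$ times that of $\Psi_t$.
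Summing up to $\tau\wedge t$ and letting $t\to\infty$ gives
\[ H(Y_0)\leq(C+2\alpha/3)n+\Lambda\Psi_0. \]
Since $Y_0(j)\leq\bar Y_0(j)\leq e^{\eta n}/|J|$, we have $H(Y_0)\geq\ln|J|-\eta n$ and $\Psi_0\leq\eta n-\ln|J|+H(Y_0)\leq\eta n$.
The result follows.
\end{proof}

\section{Biased Coins}
\label{section:coins}

We now return to devices.
We say that they \emph{admit exact lotteries} if the source satisfies (Z).
By Theorem~\ref{theorem:exist}, this is equivalent to the exact implementation of one fair bit, and also to that of all distributions.

\begin{theorem}
\label{theorem:two}
Two devices, either of which may be faulty, admit exact lotteries if and only if the following conditions hold for both $(i,j)=(1,2)$ and $(i,j)=(2,1)$.
\begin{itemize}
\item[\emph{(B.1)}]
If $|A_j|=2$, some subset of $A_i$ has the same probability under $p_i$ as some letter of $A_j$ has under $p_j$.
\item[\emph{(B.2)}]
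If $|A_j|\geq 3$, then $\max_a p_i(a)+\min_b p_j(b)\leq 1$.
\end{itemize}
In particular, two identical devices always admit exact lotteries, and two coins admit them if and only if they have the same bias, up to the names of the sides.
\end{theorem}

\begin{proof}
A function $g$ belongs to $G$ if and only if $gp$ is a coupling of $p_1$ and $p_2$.
Condition (Z) for a faulty device $i$ says that for some map $\phi\colon A_i\to A_j$ there is a coupling that vanishes at all the pairs $(a,\phi(a))$.
By the supply--demand theorem (Gale, 1957), such a coupling exists if and only if no subset of $A_i$ has more mass than the set of letters of $A_j$ to which it may be coupled.
A subset on which $\phi$ is not constant may be coupled to all of $A_j$.
So the condition is
\begin{equation}
\label{equ:hall}
p_i(\phi^{-1}(b))\leq 1-p_j(b) \qquad \hbox{for every } b\in A_j.
\end{equation}
If $|A_j|=2$, both inequalities must be equalities, and we obtain (B.1).

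Let $|A_j|\geq 3$, and set $x:=\max_ap_i(a)$.
Let $u\leq u'$ be the probabilities of the two least likely letters $b,b'$ of $A_j$, so that $u+2u'\leq 1$.
Eq.~\eqref{equ:hall} implies $x\leq 1-u$, which is (B.2).
Conversely, assume $x\leq 1-u$.
It suffices to find $B\subseteq A_i$ with $u\leq p_i(B)\leq 1-u'$, since we can then map $B$ to $b'$ and its complement to $b$.
If $x<u$, add letters until the mass first reaches $u$; it is then less than $2u\leq 1-u'$.
If $u\leq x\leq 1-u'$, let $B$ consist of a most likely letter.
If $x>1-u'$, let $B$ consist of all the other letters; its mass lies in $[u,u')$, and $u'\leq 1-u'$.
\end{proof}

For approximate implementation one may merge letters until each device is a coin.
Theorem~\ref{theorem:two} shows that for exact implementation this can turn a possible task into an impossible one.

Our last result concerns $n$ coins, each with sides 0 and 1.
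Write $H_2(q)$ for the entropy of a coin that shows 1 with probability $q$.

\begin{theorem}
\label{theorem:coins}
Consider $n$ coins, any $t<n$ of which may be faulty.

\emph{(a)} If $n\geq 3$ and $t=n-1$, they admit exact lotteries if and only if all of them are fair.

\emph{(b)} Let $r:=\sum_{l\leq t}\binom nl$.
If $r<2^{n-t}$, and in particular if $t\leq 0.22n$, they admit exact lotteries whatever their biases are, and $\underline H-\ln r\leq C\leq\underline H$.

\emph{(c)} If $n=2$, $t=1$, and both coins show 1 with probability $q\leq 1/2$, then
\[ C=H_2(q)-(1-q)H_2\Bigl(\frac{q}{1-q}\Bigr), \]
and the least worst-case expected length of an exact implementation of $\nu$ is $H(\nu)/C+O(1)$.
\end{theorem}

\begin{proof}
(a) Set $s_i:=p_i(0)/p_i(1)$.
If $g=\one+\psi$ belongs to $G$, then $\psi(1,a_{-i})=-s_i\psi(0,a_{-i})$ for every $i$ and $a_{-i}$.
So $\psi(a)$ is a multiple of $\prod_i(-s_i)^{a_i}$, and it is negative on at most one parity class of $\{0,1\}^n$.
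Condition (Z) for the type in which coin $i$ is honest requires that every $a_{-i}$ have a completion at which $\psi=-1$.
Hence $\psi=-1$ on an entire parity class, and $\prod_is_i^{a_i}$ is constant on that class.
Fix $i\neq j$.
Since $n\geq 3$, the class contains two points that differ only by changing $(a_i,a_j)$ from $(0,0)$ to $(1,1)$, and two that differ only by changing it from $(1,0)$ to $(0,1)$.
Thus $s_is_j=1$ and $s_i=s_j$, and all coins are fair.
Conversely, for fair coins the sum modulo 2 is an exact fair bit.

(b) For $d\in D$, the ratio $d/p$ is a sum of functions of at most $t$ coordinates each.
So $D$ spans a space of dimension at most $r$, and a vertex $g$ of $G$ has at most $r$ nonzero coordinates.
The support of every die has at least $2^{n-t}$ letters.
If $r<2^{n-t}$, it contains a zero of $g$, and (Z) holds.
Moreover $H(gd)\leq\ln r$, so the bounds on $C$ follow from Eq.~\eqref{equ:entropy}.
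If $t\leq 0.22n$, then $r\leq e^{nH_2(0.22)}<2^{0.77n}<2^{n-t}$.

(c) The polytope $G$ is a segment.
Its endpoints correspond to the coupling in which the coins always agree and the coupling in which they never both show 1.
The set $W$ is a single point, with weights $q$ and $1-q$.
So $c$ is linear, and (L.3) applies.
If the faulty coin shows 1, the other coin is determined in both couplings, and Eq.~\eqref{equ:entropy} gives the rate $H_2(q)$.
If it shows 0, the other coin is determined in the first coupling and shows 1 with probability $q/(1-q)$ in the second.
This gives the stated value, which is the smaller of the two.
\end{proof}

In case (c), $C=q^2+O(q^3)$ as $q\to 0$, whereas $\underline H=H_2(q)\sim q\ln(1/q)$.
The ratio between the two rates is therefore unbounded.
For $q=0.1$ we have $(\ln 2)/C\approx 62$ and $(\ln 2)/\underline H\approx 2.1$, the figures quoted in the introduction.

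\end{document}
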